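\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbb I}
\newcommand{\Var}{\operatorname{Var}}

\title{Barrier Exponents of Stationary Gaussian Processes:\\ Strict Spectral Monotonicity via Time Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability that a stationary Gaussian process remains in an interval throughout a long window typically decays exponentially. Feldheim, Feldheim and Mukherjee showed that adding independent noise cannot lower the decay rate for a symmetric interval, nor for a half-line if the noise has zero spectral density at the origin. They conjectured that the rate increases strictly unless the spectrum of the noise is singular. They also conjectured that the rate exists for asymmetric bounded intervals whenever the spectral measure has a positive density at the origin. We settle both conjectures under their original assumptions. The second holds as stated. The first holds for every interval, with one necessary exception: for a half-line and an infinite density at the origin, both rates vanish. The main tool is a quantitative Anderson inequality in which time inversion replaces symmetry of the interval. All results extend to stationary Gaussian fields on $\R^d$.
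\end{abstract}

\section{Introduction}

A barrier probability is the probability that a random process stays between two levels over a given time window. Such probabilities describe the duration of repeated significance tests \citep{Breiman}, the absence of real roots of random polynomials \citep{DPSZ}, and persistence in nonequilibrium systems \citep{BMS}. For stationary Gaussian processes, \citet{Slepian} expected exponential decay in the length of the window under mild conditions. The rate, which we call the barrier exponent, is known explicitly in very few cases. The basic questions are therefore whether it exists and how it depends on the process.

The classical existence proofs require special structure. Subadditivity applies to symmetric intervals by correlation inequalities, and to half-lines when the covariance is nonnegative \citep{DM}. Operator methods apply to Markov chains \citep{AMZ}. For covariances that change sign, \citet{ABMO} obtained exponential upper and lower bounds for the sinc kernel, and \citet{FF} and \citet{FFN} related the order of decay to the spectral measure near the origin. Bounded asymmetric intervals form the two-sided barrier problem, which goes back at least to \citet{Shinozuka}. These events are neither symmetric nor monotone, so neither subadditivity argument applies.

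The closest work is that of \citet{FFM}. They proved that the half-line exponent exists when the spectral measure has a positive density at the origin. They also proved that the exponents for half-lines and symmetric intervals are monotone in the spectral measure, in the sense recalled in Section~\ref{sec:prelim}, and are unchanged by singular additions. Their Remark~4 conjectures that singular additions are the only case of equality. Their Remark~8 conjectures that the two-sided exponent exists under the same condition as the half-line exponent. To our knowledge, both conjectures have remained open. The first asks for much more than a strict inequality on each window, since the ratio of the two probabilities must be exponentially small.

One step of our proof uses time inversion, a device we take from sequential testing. \citet{LFPW} use Brownian scaling and time inversion to identify the law of a penalized maximum over future times with that of a penalized maximum over past times. Their identity holds because inversion preserves the law of the process and reverses the sign of the penalty $c\log t$. In logarithmic time, scaling becomes translation, inversion becomes reflection, and every odd penalty changes sign in the same way. The odd part of the added noise resembles such a penalty. The two signs give the same barrier probability, so log-concavity shows that this part can only reduce it, whatever the interval. A quantitative form of this argument gives an exponential loss. The even part of the noise is then removed by averaging over translations.

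This paper makes three contributions.
\begin{enumerate}[label=(\roman*)]
\item We determine exactly when equality holds in the spectral monotonicity inequalities, which settles the first conjecture. The result also covers asymmetric intervals. It assumes no positivity or decay of the covariance and no bound on the spectral density.
\item We prove that the barrier exponent exists for every interval when the spectral measure has a positive density at the origin, which settles the second conjecture. The exponent depends only on this density and on the absolutely continuous part of the spectrum.
\item We establish both results for stationary Gaussian fields in every dimension.
\end{enumerate}

Section~\ref{sec:prelim} defines the exponents and states the conjectures. Section~\ref{sec:method} presents the time-inversion inequality and the two main theorems. Section~\ref{sec:fields} treats random fields, and Section~\ref{sec:conclusion} concludes. The proofs are in the Appendix.

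\section{Preliminaries}\label{sec:prelim}

Time is indexed by $\R^d$. We take $d=1$ until Section~\ref{sec:fields}, but keep $d$ in the notation. A spectral measure is a finite symmetric Borel measure $\rho$ on $\R^d$, and $X_\rho$ denotes the centered stationary Gaussian process with
\[
\E\{X_\rho(0)X_\rho(t)\}=\int\cos(\lambda\cdot t)\,\rho(d\lambda).
\]
Thus $X_{\rho+\nu}$ has the law of the sum of independent copies of $X_\rho$ and $X_\nu$. We call $\rho$ singular if its absolutely continuous part is zero. The density of $\rho$ at the origin is
\[
\rho'(0)=\lim_{r\downarrow0}\rho([-r,r])/(2r),
\]
whenever this limit exists in $[0,\infty]$.

Throughout, $I\ne\R$ is a closed interval with endpoints $-\infty\le a<b\le\infty$ and length $|I|$. For $s>-|I|/2$, let $I_s$ be the closed interval with endpoints $a-s$ and $b+s$. Write $Q_T=[-T,T]^d$ and $V_T=(2T)^d$, and define
\[
p_T(\rho,I)=\pr\{X_\rho(t)\in I\text{ for all }t\in Q_T\}.
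\]
Let $\underline\theta(\rho,I)$ and $\overline\theta(\rho,I)$ be the lower and upper limits of $-V_T^{-1}\log p_T(\rho,I)$ as $T\to\infty$. When they agree, their common value $\theta(\rho,I)$ is the barrier exponent. It is called the persistence exponent when $I$ is a half-line. The ball exponent is $\psi(\rho,r)=\theta(\rho,[-r,r])$.

\begin{example}[Repeated significance tests]
For a Brownian motion $W$, the process $X(u)=e^{-u/2}W(e^u)$ is stationary. Its barrier probability is the probability that $a\sqrt t\le W(t)\le b\sqrt t$ for $e^{-T}\le t\le e^T$. Brownian scaling translates $X$, and the time inversion $tW(1/t)$ corresponds to $X(-u)$. The same transformation applies to non-Markov self-similar Gaussian processes.
\end{example}

\begin{example}[Band-limited noise]
If $\rho$ is the uniform distribution on $[-\pi,\pi]$, the covariance is $\sin(\pi t)/(\pi t)$. It changes sign and is not integrable. The persistence exponent exists by \citet{FFM}, but their results do not cover an interval such as $[-1,2]$.
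\end{example}

\begin{example}[Moving averages]\label{ex:ma}
For a probability measure $\mu$ with characteristic function $\widehat\mu$, the moving average $\mu*X_\rho$ has spectral measure $|\widehat\mu|^2\rho$. In law, $X_\rho$ is this moving average plus independent noise with spectral measure $(1-|\widehat\mu|^2)\rho$. If $\rho'(0)$ is finite, this noise has density zero at the origin.
\end{example}

For measures satisfying Assumption~\ref{ass:log} below, Theorem~3 of \citet{FFM} states that
\begin{equation}\label{eq:FFM}
\psi(\rho+\nu,r)\ge\psi(\rho,r)
\qquad\text{and}\qquad
\theta(\rho+\nu,[a,\infty))\ge\theta(\rho,[a,\infty)),
\end{equation}
where the second inequality requires $\rho'(0)\in(0,\infty]$ and $\nu'(0)=0$. Equality holds if $\nu$ is singular. Their first conjecture is the converse. Their second conjecture is that $\theta(\rho,I)$ exists for every bounded $I$ when $\rho'(0)\in(0,\infty]$.

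\section{Methodology}\label{sec:method}

We first derive an inequality for odd perturbations on a fixed window. We then prove existence of the exponent, and finally combine the two to obtain strict monotonicity. The assumptions are those of \citet{FFM}.

\begin{assumption}\label{ass:log}
For some $\beta>0$, $\|\rho\|_\beta=\int\log^{1+\beta}(e+|\lambda|)\,\rho(d\lambda)<\infty$.
\end{assumption}

\begin{assumption}\label{ass:origin}
The density $\rho'(0)$ exists and belongs to $(0,\infty]$.
\end{assumption}

\begin{remark}
Assumption~\ref{ass:log} gives continuous sample paths and is imposed on every spectral measure below. Assumption~\ref{ass:origin} cannot be omitted from an existence theorem. Remark~1 of \citet{FFM} gives a bounded spectral density, oscillating near zero, for which the persistence exponent does not exist.
\end{remark}

\begin{lemma}\label{lem:basic}
Suppose Assumption~\ref{ass:log} holds.
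\begin{enumerate}[label=(\alph*)]
\item The exponent $\psi(\rho,r)$ exists, and it is finite and continuous in $r>0$. For fixed $\beta$, it tends to zero as $\|\rho\|_\beta/r^2\to0$. It equals zero if $\rho$ is singular.
\item Under Assumption~\ref{ass:origin}, the function $s\mapsto\overline\theta(\rho,I_s)$ is finite and continuous.
\item If $\rho'(0)=\infty$, then $\theta(\rho,I)$ exists and equals $\psi(\rho,|I|/2)$, where $\psi(\rho,\infty)=0$.
\end{enumerate}
\end{lemma}

For $d=1$, part (a) is contained in \citet{FFM}. We include a proof that covers every dimension. By continuity in the endpoints, open and closed intervals have the same exponents in the results below.

\subsection{A quantitative Anderson inequality by time inversion}

For $x\in C(Q_T)$, let $Rx(t)=x(-t)$, and call $x$ odd if $Rx=-x$. Let $G$ be a centered Gaussian element of $C(Q_T)$ with $RG\overset d=G$. Let $K\subset C(Q_T)$ be closed and convex with $RK=K$. For every odd function $n$, time inversion gives
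\begin{equation}\label{eq:inversion}
\pr(G+n\in K)=\pr(RG-n\in K)=\pr(G-n\in K).
\end{equation}
This resembles the sign reversal used by \citet{LFPW}, with a general odd function in place of their penalty. By log-concavity, the product of the first and last probabilities in \eqref{eq:inversion} is at most $\pr(G\in K)^2$. Hence
\begin{equation}\label{eq:weak}
\pr(G+n\in K)\le\pr(G\in K).
\end{equation}
Inequality \eqref{eq:weak} is an instance of the extension by \citet{Mudholkar} of the inequality of \citet{Anderson}. The next result quantifies the loss. Let $\cH$ be the Cameron--Martin space of $G$, with norm $\|\cdot\|_\cH$.

\begin{proposition}\label{prop:anderson}
Suppose $\pr(G\in K)>0$, and let $m=\E(G\mid G\in K)$. For an odd function $n$, define
\[
\Delta(n)=\inf\{\|h\|_\cH:\ h\in\cH,\ m+n+h\in K\},
\]
with $\inf\varnothing=\infty$. Then
\[
\pr(G+n\in K)\le\pr(G\in K)\exp\{-\Delta(n)^2/2\}.
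\]
\end{proposition}

The function $n$ need not belong to $\cH$. This matters because the added noise may occupy frequencies that the original process does not. The conditioned process enters the bound only through its mean, so no description of its law is needed.

\subsection{Spectral comparison and existence of the exponent}

Translation invariance allows a perturbation to be replaced by its local average. On a window of size $T$, this removes noise at frequencies much larger than $1/T$. Let $B_r=\{\lambda:|\lambda|\le r\}$.

\begin{lemma}\label{lem:remove}
Fix $A,M>0$ and $\eta\in(0,1)$. There are $J\ge1$ and $T_0$, depending only on $A,M,\eta$ and $d$, with the following property. Let $T\ge T_0$, and let $\tau$ and $\nu$ be spectral measures such that $\nu(B_{J/T})=0$ and $\nu(B_r)\le Ar^d$ for all $r>0$. Let $N$ be either $X_\nu$ or its even part $(X_\nu+RX_\nu)/2$, independent of $X_\tau$. Then
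\[
\pr(X_\tau+N\in I\text{ on }Q_T)\le p_{(1-\eta)T}(\tau,I_\eta)+e^{-MV_T}.
\]
\end{lemma}

The averaging is modeled on the smoothing lemma of \citet{FFM}. We treat the remaining frequencies, of order $1/T$, by a coupling. This step uses no monotonicity of the barrier event, and so it applies to all intervals.

\begin{proposition}\label{prop:compare}
Let $\rho$ and $\widetilde\rho$ satisfy Assumption~\ref{ass:log}, with $\rho'(0)=\widetilde\rho\,'(0)\in(0,\infty)$. Let $g$ and $\widetilde g$ be the densities of their absolutely continuous parts. For every $\eta\in(0,1)$,
\[
\underline\theta(\rho,I)\ge(1-\eta)^d\,\underline\theta(\widetilde\rho,I_{4\eta})-\psi\big((\widetilde g-g)_+\,d\lambda,\eta\big).
\]
The same inequality holds with $\overline\theta$ in place of $\underline\theta$ on both sides.
\end{proposition}

For half-lines, Proposition~\ref{prop:compare} is close to the continuity statement in Theorem~4 of \citet{FFM}. Applying it in both directions, with a process of finite dependence range, proves their second conjecture.

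\begin{theorem}\label{thm:exist}
Suppose Assumptions~\ref{ass:log} and~\ref{ass:origin} hold. Then $\theta(\rho,I)$ exists and is finite for every interval $I$. It depends on $\rho$ only through $\rho'(0)$ and the absolutely continuous part of $\rho$.
\end{theorem}

\subsection{Strict spectral monotonicity}

The even and odd parts of a stationary Gaussian process are independent. We apply Proposition~\ref{prop:anderson} with $n$ equal to the odd part of $X_\nu$, and with $G$ equal to the sum of $X_\rho$ and the even part of $X_\nu$. After a reduction to a bounded noise density, we show that $\Delta(n)^2$ is at least a constant multiple of $V_T$, except with exponentially small probability. This gives the main result.

\begin{theorem}\label{thm:strict}
Let $\rho$ and $\nu$ satisfy Assumption~\ref{ass:log}.
\begin{enumerate}[label=(\alph*)]
\item For every $r>0$, $\psi(\rho+\nu,r)\ge\psi(\rho,r)$, with equality if and only if $\nu$ is singular.
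\item Suppose also that $\rho$ satisfies Assumption~\ref{ass:origin} and that $\nu'(0)=0$. If $\rho'(0)<\infty$ or $I$ is bounded, then
\[
\theta(\rho+\nu,I)\ge\theta(\rho,I),
\]
with equality if and only if $\nu$ is singular. If $\rho'(0)=\infty$ and $I$ is a half-line, both exponents are zero.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:strict} identifies every case of equality in \eqref{eq:FFM}. The first conjecture fails only in the degenerate case in its last sentence, which can already be seen from Theorem~1 of \citet{FFM}. The condition $\nu'(0)=0$ cannot be dropped from part (b), because $\theta(2\rho,[0,\infty))=\theta(\rho,[0,\infty))$.

\begin{corollary}\label{cor}
Suppose Assumption~\ref{ass:log} holds and $0<\rho'(0)<\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $\rho$ is not singular and $\mu$ is a probability measure other than a point mass, then $\theta(|\widehat\mu|^2\rho,I)<\theta(\rho,I)$.
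\item The exponent $\theta(\rho,I)$ is zero if and only if $\rho$ is singular and $0\in I$.
\end{enumerate}
\end{corollary}

Thus, for a nonsingular spectrum, every nontrivial moving average in Example~\ref{ex:ma} strictly lowers the exponent of every interval.

\section{Extensions to random fields}\label{sec:fields}

Let $d\ge1$. The reflection $t\mapsto-t$ preserves both the cube $Q_T$ and the law of every real centered stationary Gaussian field. Only the density at the origin needs a new definition. For $\alpha\in[0,\infty)$, write $\rho'(0)=\alpha$ if
\[
T^d\int\varphi(T\lambda)\,\rho(d\lambda)\longrightarrow\alpha\int\varphi(\lambda)\,d\lambda
\qquad\text{as }T\to\infty
\]
for every continuous $\varphi$ with compact support. Write $\rho'(0)=\infty$ if $r^{-d}\rho(B_r)\to\infty$ as $r\downarrow0$. For $d=1$, this agrees with the earlier definition because $\rho$ is symmetric. If $\rho$ has a density near the origin that is continuous at zero, then $\rho'(0)$ is its value at zero.

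\begin{theorem}\label{thm:fields}
With this definition, all results of Section~\ref{sec:method} hold for every $d\ge1$.
\end{theorem}

In particular, under Assumptions~\ref{ass:log} and~\ref{ass:origin}, the probability that the field is positive on $Q_T$ equals $\exp\{-\theta V_T+o(V_T)\}$ for some finite $\theta$. No condition on the sign or summability of the covariance is required.

\section{Concluding remarks}\label{sec:conclusion}

Time inversion makes a barrier probability an even function of any odd perturbation, whatever the interval. Together with log-concavity and the Cameron--Martin formula, this shows that absolutely continuous noise away from frequency zero has an exponential cost. Averaging over translations and coupling the lowest frequencies give existence of the exponent. The gap obtained in Theorem~\ref{thm:strict} is not optimized, and we do not determine its order for weak noise. Another question concerns vector-valued stationary processes, whose laws need not be invariant under time inversion.

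\appendix

\section{Proofs}

The proofs are written for arbitrary $d$, so they also establish Theorem~\ref{thm:fields}. The letter $C$ denotes finite constants that do not depend on $T$.

\subsection{Standard tools}

Let $G$ be a centered Gaussian element of $C(Q)$, where $Q$ is a cube, and let $\cH$ be its Cameron--Martin space. We use the following facts; see \citet{Bogachev} and \citet{AT}.
\begin{enumerate}[label=(G\arabic*)]
\item The law of $G$ is log-concave and gives positive mass to every ball centered at zero. For closed convex $K$, the map $x\mapsto\pr(G+x\in K)$ is log-concave and upper semicontinuous. If $K=-K$, it is maximal at $x=0$.
\item If $K_1$ and $K_2$ are closed, convex and symmetric, then $\pr(G\in K_1\cap K_2)\ge\pr(G\in K_1)\pr(G\in K_2)$ \citep{Royen}.
\item If $\Phi$ is continuous and $|\Phi(x+h)-\Phi(x)|\le L\|h\|_\cH$ for all $x$ and all $h\in\cH$, then $\pr[\pm\{\Phi(G)-\E\Phi(G)\}\ge y]\le e^{-y^2/(2L^2)}$ for $y>0$. In particular, if $\E\sup|G|\le\eta/2$, then
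\[
\pr(\sup|G|>\eta)\le\exp\big[-\eta^2/\{8\sup\nolimits_t\Var G(t)\}\big].
\]
\item If $\pr(G\in B)>0$, then $b=\E(G\mid G\in B)$ belongs to $\cH$, and
\[
\pr(G+h\in B)\ge\pr(G\in B)\exp\{\langle h,b\rangle_\cH-\|h\|_\cH^2/2\},\qquad h\in\cH.
\]
This is the Cameron--Martin formula followed by Jensen's inequality. If $B=-B$, then $b=0$.
\item Let $Q$ be a translate of $Q_S$. If $\Var G(t)\le v$ and $\Var\{G(t)-G(t')\}\le v|t-t'|^2/S^2$ on $Q$, then $\E\sup|G|\le C_d\sqrt v$. Also, $\E\sup_{Q_1}|X_\rho|\le C_{\beta,d}\|\rho\|_\beta^{1/2}$.
\end{enumerate}
Both bounds in (G5) follow from Dudley's entropy integral. For the second, splitting the spectral integral at $|\lambda|=|t|^{-1/2}$ gives $\Var\{X_\rho(t)-X_\rho(0)\}\le C\|\rho\|_\beta\log^{-1-\beta}(e+1/|t|)$.

Fix a smooth even probability density $k$ supported in $Q_1$, and put $k_L(t)=L^{-d}k(t/L)$. Then $|\widehat k(\lambda)|\le\min(1,C|\lambda|^{-d-2})$. Suppose that
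\begin{equation}\label{eq:growth}
\nu(B_r)\le Ar^d\qquad\text{for all }r>0.
\end{equation}
This holds for some $A$ whenever $\nu'(0)$ exists and is finite. Summing over dyadic shells gives, for $J\ge1$, $\eta\in(0,1]$ and $j\in\{0,1\}$,
\begin{equation}\label{eq:shell}
\int_{|\lambda|>J/T}|\lambda|^{2j}\,\widehat k(\eta T\lambda)^2\,\nu(d\lambda)\le C_dA\,\eta^{-2d-4}J^{-1}T^{-d-2j}.
\end{equation}
Taking $J=\eta=1$ and $j=0$, and adding the mass of $B_{1/T}$, we obtain
\begin{equation}\label{eq:meanvar}
\Var\Big(\int k_TX_\nu\Big)\le C_dA/V_T .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:basic}}

By (G1), the function $s\mapsto-\log p_T(\rho,I_s)$ is convex. Hence $s\mapsto\overline\theta(\rho,I_s)$ is convex, and it is continuous if it is finite on its open domain.

\emph{Part (a).} By (G2) and stationarity,
\[
p_T(\rho,[-r,r])\ge p_S(\rho,[-r,r])^{\lceil T/S\rceil^d}.
\]
Thus $\psi(\rho,r)$ exists and equals $\inf_S\{-V_S^{-1}\log p_S(\rho,[-r,r])\}$. It is finite by (G1), and therefore continuous in $r$. Markov's inequality and (G5) give $p_1(\rho,[-r,r])\ge1-C_{\beta,d}\|\rho\|_\beta^{1/2}/r$, which proves the stated limit. By (G1) and independence, we also have
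\begin{equation}\label{eq:ball}
\psi(\rho_1,r)\le\psi(\rho_1+\rho_2,r),\qquad
\psi(\rho_1+\rho_2,r_1+r_2)\le\psi(\rho_1,r_1)+\psi(\rho_2,r_2).
\end{equation}

Now let $\rho$ be singular. There are compact symmetric null sets $E$ for which $\|\rho|_{E^c}\|_\beta$ is arbitrarily small. By \eqref{eq:ball}, we may assume that $\rho$ is carried by such a set. Write
\begin{equation}\label{eq:rep}
X_\rho(t)=\int\cos(\lambda\cdot t)\,W_1(d\lambda)+\int\sin(\lambda\cdot t)\,W_2(d\lambda),
\end{equation}
where $W_1$ and $W_2$ are independent white noises with control measure $\rho$.

Fix $\delta\in(0,1)$ and let $T\ge1$. Define $X^*$ by replacing $\lambda$ in the two integrands with a nearest point of $(\delta/T)\mathbb Z^d$. The volume of the $O(1/T)$-neighborhood of $E$ tends to zero, so only $o(T^d)$ lattice points occur. Hence $X^*$ is a linear image of a standard Gaussian vector of dimension $q_T=o(T^d)$.

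On $Q_{2T}$, the field $X^*$ and its first derivatives have variances at most $C$. The field $X_\rho-X^*$ and its first derivatives have variances at most $C\delta^2$. Here $C$ does not depend on $\delta$. Cover $Q_T$ by $\lceil T\rceil^d$ translates of $Q_1$ contained in $Q_{2T}$. For large $y$ and small $\delta$, (G5), Markov's inequality and (G2) give
\[
\pr\Big(\sup_{Q_T}|X^*|\le y\Big)\ge(1-C/y)^{\lceil T\rceil^d},\qquad
\pr\Big(\sup_{Q_T}|X_\rho-X^*|\le r/2\Big)\ge(1-C\delta/r)^{\lceil T\rceil^d}.
\]
As in \citet{FFM}, we use that the standard Gaussian measure $\gamma_q$ on $\R^q$ satisfies $\gamma_q(sB)\ge s^q\gamma_q(B)$ for $0<s\le1$. Replacing $y$ by $r/2$ in the first event therefore costs at most a factor $\{r/(2y)\}^{q_T}=e^{-o(T^d)}$. Another application of (G2) yields
\[
\psi(\rho,r)\le-\log(1-C/y)-\log(1-C\delta/r).
\]
Let $y\to\infty$ and $\delta\to0$.

\emph{Parts (b) and (c).} Let $0<r<|I|/2$. Choose $z\in\R$ and $\eta>0$ with $[z-r-\eta,z+r+\eta]\subset I$, and put
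\[
h(t)=\frac{z}{\rho(B_{\delta/T})}\int_{B_{\delta/T}}\cos(\lambda\cdot t)\,\rho(d\lambda).
\]
This function lies in the Cameron--Martin space of $X_\rho$, with squared norm at most $z^2/\rho(B_{\delta/T})$. For a sufficiently small fixed $\delta$, we have $|h-z|\le|z|d\delta^2/2\le\eta$ on $Q_T$. By (G4),
\[
p_T(\rho,I)\ge\pr\Big(\sup_{Q_T}|X_\rho-h|\le r\Big)\ge\exp\Big\{-\frac{z^2}{2\rho(B_{\delta/T})}\Big\}\,p_T(\rho,[-r,r]).
\]
Under Assumption~\ref{ass:origin}, $1/\rho(B_{\delta/T})=O(T^d)$. Hence $\overline\theta(\rho,I)$ is finite for every $I$, which proves (b).

If $\rho'(0)=\infty$, then $1/\rho(B_{\delta/T})=o(T^d)$, so $\overline\theta(\rho,I)\le\psi(\rho,r)$. Let $r\uparrow|I|/2$ and use (a). The matching lower bound is trivial for a half-line. For bounded $I$, it follows from (G1), which gives $p_T(\rho,I)\le p_T(\rho,[-|I|/2,|I|/2])$. \qed

\subsection{Proof of Proposition~\ref{prop:anderson}}

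Let $F(x)=-\log\pr(G+x\in K)$. This function is convex by (G1), and $F(Rx)=F(x)$ by time inversion. We may assume $F(n)<\infty$. For $x\in\{0,n\}$, let $b_x=\E(G\mid G+x\in K)$, so that $b_0=m$. By (G4), $b_x\in\cH$ and
\begin{equation}\label{eq:upper}
F(x+h)\le F(x)-\langle h,b_x\rangle_\cH+\|h\|_\cH^2/2,\qquad h\in\cH.
\end{equation}
For $f\in\cH$ and $s>0$, convexity and \eqref{eq:upper} at $x=0$ give
\[
F(f)\ge F(0)+\frac{F(0)-F(-sf)}{s}\ge F(0)-\langle f,m\rangle_\cH-\frac s2\|f\|_\cH^2 .
\]
Letting $s\downarrow0$ shows that $F(f)\ge F(0)-\langle f,m\rangle_\cH$.

The involution $R$ preserves the law of $G$, so it is a self-adjoint isometry of $\cH$. It also preserves $K$, so $Rm=m$. For $h\in\cH$, time inversion and convexity now give
\begin{equation}\label{eq:lower}
F(n+h)=\frac{F(n+h)+F(-n+Rh)}2\ge F\Big(\frac{h+Rh}2\Big)\ge F(0)-\langle h,m\rangle_\cH .
\end{equation}
Combine \eqref{eq:lower} with \eqref{eq:upper} at $x=n$, and take $h=b_n-m$. The result is
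\[
F(n)\ge F(0)+\|b_n-m\|_\cH^2/2 .
\]
Since $K$ is closed and convex, $m+n+(b_n-m)=\E(G+n\mid G+n\in K)$ belongs to $K$. Therefore $\|b_n-m\|_\cH\ge\Delta(n)$. \qed

\subsection{Proof of Lemma~\ref{lem:remove}}

Put $L=\eta T$ and $T'=T-L$. For a continuous function $n$, let $p=\pr(X_\tau+n\in I\text{ on }Q_T)$. By (G1), the set
\[
\{x\in C(Q_{T'}):\ \pr(X_\tau+x\in I\text{ on }Q_{T'})\ge p\}
\]
is closed and convex. By stationarity, it contains $n(\cdot-s)$ for every $s\in Q_L$. It therefore contains their average $k_L*n$. Conditioning on $N$ gives
\begin{align*}
\pr(X_\tau+N\in I\text{ on }Q_T)&\le\pr(X_\tau+k_L*N\in I\text{ on }Q_{T'})\\
&\le p_{T'}(\tau,I_\eta)+\pr\Big(\sup_{Q_T}|k_L*N|>\eta\Big).
\end{align*}
Taking the even part commutes with convolution by $k_L$ and does not increase the supremum over $Q_T$. It is therefore enough to bound the last probability for $N=X_\nu$.

By \eqref{eq:shell}, $k_L*X_\nu$ satisfies the hypotheses of (G5) on $Q_T$ with $v=C_dA\eta^{-2d-4}J^{-1}T^{-d}$. Its expected supremum is at most $\eta/2$ for large $T$. By (G3), the last probability is then at most $\exp\{-\eta^2/(8v)\}$. This is at most $e^{-MV_T}$ if $J$ is large enough. \qed

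\subsection{Proof of Proposition~\ref{prop:compare}}

Fix $M>0$. Choose $A$ so that $\rho$ satisfies \eqref{eq:growth}, and take $J$ from Lemma~\ref{lem:remove}. Let $\rho_0$ and $\widetilde\rho_0$ be the restrictions of $\rho$ and $\widetilde\rho$ to $B_{J/T}$. Put
\[
\tau(d\lambda)=\min(g,\widetilde g)\,\one(|\lambda|>J/T)\,d\lambda,\qquad T'=(1-\eta)T.
\]
The measure $\rho-\rho_0-\tau$ is nonnegative, is dominated by $\rho$, and vanishes on $B_{J/T}$. For large $T$, Lemma~\ref{lem:remove} gives
\begin{equation}\label{eq:c1}
p_T(\rho,I)\le p_{T'}(\rho_0+\tau,I_\eta)+e^{-MV_T}.
\end{equation}

We next couple the low frequencies. Let $w$ and $\widetilde w$ be the masses of $\rho_0$ and $\widetilde\rho_0$. Both $T^dw$ and $T^d\widetilde w$ converge to $\rho'(0)|B_J|>0$. If $\Lambda$ and $\widetilde\Lambda$ have laws $\rho_0/w$ and $\widetilde\rho_0/\widetilde w$, then $T\Lambda$ and $T\widetilde\Lambda$ take values in $B_J$ and converge in law to the uniform distribution there. They can thus be coupled so that $T^2\E|\Lambda-\widetilde\Lambda|^2\to0$.

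Take two independent white noises whose control measure is the joint law of $(\Lambda,\widetilde\Lambda)$. Formula \eqref{eq:rep}, with the first coordinate as frequency and a factor $\sqrt w$, defines a copy $Y$ of $X_{\rho_0}$. The second coordinate and the factor $\sqrt{\widetilde w}$ define a copy $\widetilde Y$ of $X_{\widetilde\rho_0}$. Uniformly in $t\in Q_T$,
\begin{align*}
\Var\{Y(t)-\widetilde Y(t)\}&=\E\big|\sqrt w\,e^{i\Lambda\cdot t}-\sqrt{\widetilde w}\,e^{i\widetilde\Lambda\cdot t}\big|^2\\
&\le2(\sqrt w-\sqrt{\widetilde w})^2+2d\,\widetilde w\,T^2\E|\Lambda-\widetilde\Lambda|^2=o(T^{-d}).
\end{align*}
By (G5), the expected suprema of $|Y|$ and $|\widetilde Y|$ on $Q_T$ are $O(T^{-d/2})$. Hence (G3) gives $\pr(\sup_{Q_T}|Y-\widetilde Y|>\eta)\le e^{-MV_T}$ for large $T$. Adding the same independent copy of $X_\tau$ to both fields, we obtain
\begin{equation}\label{eq:c2}
p_{T'}(\rho_0+\tau,I_\eta)\le p_{T'}(\widetilde\rho_0+\tau,I_{2\eta})+e^{-MV_T}.
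\end{equation}

Finally, let $\widetilde\nu=\widetilde\rho-\widetilde\rho_0-\tau$ and $\varepsilon=\psi((\widetilde g-g)_+d\lambda,\eta)$. The measure $\widetilde\nu$ is dominated by the sum of $(\widetilde g-g)_+d\lambda$ and the singular part of $\widetilde\rho$. This sum does not depend on $T$. Its ball exponent at radius $2\eta$ is at most $\varepsilon$, by \eqref{eq:ball} and Lemma~\ref{lem:basic}(a). Independence and (G1) give
\begin{equation}\label{eq:c3}
\begin{aligned}
p_{T'}(\widetilde\rho,I_{4\eta})&\ge p_{T'}(\widetilde\rho_0+\tau,I_{2\eta})\,p_T(\widetilde\nu,[-2\eta,2\eta])\\
&\ge p_{T'}(\widetilde\rho_0+\tau,I_{2\eta})\,e^{-\{\varepsilon+o(1)\}V_T}.
\end{aligned}
\end{equation}
Combining \eqref{eq:c1}--\eqref{eq:c3} yields
\[
p_T(\rho,I)\le e^{\{\varepsilon+o(1)\}V_T}\,p_{T'}(\widetilde\rho,I_{4\eta})+2e^{-MV_T}.
\]
Take logarithms and use $V_{T'}=(1-\eta)^dV_T$. Pass to lower or upper limits in $T$, and then let $M\to\infty$. \qed

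\subsection{Proof of Theorem~\ref{thm:exist}}

If $\nu$ is singular, \eqref{eq:ball} and Lemma~\ref{lem:basic}(a) give $\psi(\rho,r)\le\psi(\rho+\nu,r)\le\psi(\rho,r-\eta)$ for $0<\eta<r$. By continuity,
\begin{equation}\label{eq:ballsing}
\psi(\rho+\nu,r)=\psi(\rho,r)\qquad\text{for every }\rho\text{ and every singular }\nu.
\end{equation}
Together with Lemma~\ref{lem:basic}(c), this proves the theorem when $\rho'(0)=\infty$.

Suppose $\alpha=\rho'(0)<\infty$. Let $g$ be the density of the absolutely continuous part of $\rho$, and fix $\beta$ with $\|\rho\|_\beta<\infty$. Let $\mathcal U$ be the class of real even functions whose Fourier transforms are smooth and compactly supported. This class is dense in the real even Schwartz functions. Hence $\sqrt g$ can be approximated by functions $u\in\mathcal U$ in $L^2$ with weight $\log^{1+\beta}(e+|\lambda|)$. We may also require $u(0)=\sqrt\alpha$. To arrange this, add $\{\sqrt\alpha-u(0)\}\varphi(\cdot/\delta)$, where $\varphi\in\mathcal U$, $\varphi(0)=1$ and $\delta$ is small. Then $\widetilde\rho=u^2d\lambda$ has density $\alpha$ at the origin. By the Cauchy--Schwarz inequality, $\big\||u^2-g|\,d\lambda\big\|_\beta$ can be made arbitrarily small.

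The covariance of $X_{\widetilde\rho}$ vanishes outside some cube $Q_\ell$. Restrictions of this field to sufficiently separated cubes are independent, so
\[
p_T(\widetilde\rho,I)\le p_S(\widetilde\rho,I)^{\lfloor T/(S+\ell)\rfloor^d}.
\]
Letting $T\to\infty$ and then taking the upper limit in $S$ shows that $\theta(\widetilde\rho,I)$ exists for every $I$.

Fix $\eta\in(0,1)$ and $\varepsilon>0$. By Lemma~\ref{lem:basic}(a), we can choose $u$ with $\psi(|u^2-g|\,d\lambda,\eta)\le\varepsilon$. Apply Proposition~\ref{prop:compare} to $(\rho,\widetilde\rho)$ with lower limits, and then to $(\widetilde\rho,\rho)$ with upper limits:
\[
\underline\theta(\rho,I)\ge(1-\eta)^d\theta(\widetilde\rho,I_{4\eta})-\varepsilon\ge(1-\eta)^{2d}\,\overline\theta(\rho,I_{8\eta})-2\varepsilon .
\]
Let $\varepsilon\to0$ and then $\eta\to0$. By Lemma~\ref{lem:basic}(b), the exponent exists and is finite.

Letting $\eta\to0$ in Proposition~\ref{prop:compare} now also gives
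\begin{equation}\label{eq:mono}
\theta(\rho,I)\ge\theta(\widetilde\rho,I)\qquad\text{whenever }\rho'(0)=\widetilde\rho\,'(0)\in(0,\infty)\text{ and }g\ge\widetilde g\text{ a.e.}
\end{equation}
If $g=\widetilde g$, this applies in both directions, which proves the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:strict}}

When $\rho'(0)=\infty$, part (b) follows from part (a) and Lemma~\ref{lem:basic}(c). Two cases remain:
\begin{enumerate}[label=(\Alph*)]
\item $I=[-r,r]$, with no condition at the origin;
\item $0<\rho'(0)<\infty$ and $\nu'(0)=0$, with arbitrary $I$.
\end{enumerate}
In case (B), replacing $I$ by $-I$ if necessary, we may assume that its left endpoint $a$ is finite. In both cases, the weak inequality and the equality for singular $\nu$ follow from \eqref{eq:ball}, \eqref{eq:ballsing} and \eqref{eq:mono}. Suppose from now on that $\nu$ is not singular.

\medskip\noindent\emph{Step 1: Reduction and decomposition.}
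There are $\kappa,\delta>0$ and a symmetric set $E\subset\{\delta\le|\lambda|\le1/\delta\}$ of positive Lebesgue measure such that $\nu_0=\kappa\one_E\,d\lambda\le\nu$. The weak inequality gives $\theta(\rho+\nu,I)\ge\theta(\rho+\nu_0,I)$. We may therefore assume $\nu=\nu_0$.

Let $X_\rho$ and $X_\nu$ be independent, and define
\[
N_e=(X_\nu+RX_\nu)/2,\qquad N_o=(X_\nu-RX_\nu)/2,\qquad G=X_\rho+N_e .
\]
Time inversion gives $(N_e,N_o)\overset d=(N_e,-N_o)$. These two jointly Gaussian fields are therefore uncorrelated, and hence independent. It follows that $G$ is independent of $N_o$, that $RG\overset d=G$, and that $G+N_o\overset d=X_{\rho+\nu}$. Let
\[
K=\{x\in C(Q_T):x(t)\in I\text{ for all }t\in Q_T\},\qquad M=\theta(\rho,I)+1 .
\]

\medskip\noindent\emph{Step 2: The odd part crosses every barrier of bounded mean.}
We claim that for every $A$ there is $c_0>0$ such that, for all large $T$,
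\begin{equation}\label{eq:odd}
\pr(N_o+u\ge0\text{ on }Q_T)\le e^{-c_0V_T}\qquad\text{for all }u\in C(Q_T)\text{ with }\int k_Tu\le A.
\end{equation}
Let $\Phi(x)=\int k_T(x+u)_-$, where $y_-=\max(-y,0)$. On the event in \eqref{eq:odd}, $\Phi(N_o)=0$.

By the Riemann--Lebesgue lemma, the variance $\sigma(t)^2=\int\sin^2(\lambda\cdot t)\,\nu(d\lambda)$ of $N_o(t)$ tends to $\sigma_\infty^2=\nu(\R^d)/2>0$ as $|t|\to\infty$. Hence $\int k_T\sigma\to\sigma_\infty$. For a standard normal variable $\xi$, Jensen's inequality in $t$ gives
\[
\E\Phi(N_o)=\E\int k_T(\sigma\xi+u)_-\ \ge\ \E\Big(\xi\int k_T\sigma+A\Big)_-\ \longrightarrow\ \E(\sigma_\infty\xi+A)_->0 .
\]

An element of the Cameron--Martin unit ball of $X_\nu$ has the form $h(t)=\kappa\int_Ee^{i\lambda\cdot t}f(\lambda)\,d\lambda$ with $\kappa\int_E|f|^2\le1$. By Plancherel's theorem, $\|h\|_{L^2}^2\le(2\pi)^d\kappa$. The unit ball for $N_o$ consists of the odd parts of these functions, so it obeys the same bound. By the Cauchy--Schwarz inequality, $\Phi$ is Lipschitz along the Cameron--Martin space of $N_o$, with squared constant at most $(2\pi)^d\kappa\|k_T\|_{L^2}^2=C/V_T$. The lower-tail bound in (G3) proves \eqref{eq:odd}.

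\medskip\noindent\emph{Step 3: Application to the conditional mean.}
In this step and the next, we consider only those $T$ for which
\begin{equation}\label{eq:notsmall}
\pr(G\in K)\ge e^{-MV_T}.
\end{equation}
Let $m=\E(G\mid G\in K)$, and let $G'$ be a copy of $G$ independent of $N_o$. We claim that there is $c_1>0$ such that, for all large $T$ and all $s\in(0,1]$,
\begin{equation}\label{eq:cross}
\pr(m+N_o+sG'\in I_1\text{ on }Q_T)\le3e^{-c_1V_T}.
\end{equation}
In case (A), condition on $G'$ and apply (G1). The probability is at most $\pr(\sup_{Q_T}|N_o|\le r+1)$, so \eqref{eq:odd} with $u=r+1$ applies.

In case (B), let $\zeta=\int k_TG$. Since $k_T$ is even, $\zeta=\int k_T(X_\rho+X_\nu)$. By \eqref{eq:meanvar}, $\Var\zeta\le C_1/V_T$ for a constant $C_1$. For $y>0$, Jensen's inequality and \eqref{eq:notsmall} give
\[
\exp\Big(y\int k_Tm\Big)\le\E(e^{y\zeta}\mid G\in K)\le\exp\Big(\frac{C_1y^2}{2V_T}+MV_T\Big).
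\]
Optimizing in $y$ shows that $\int k_Tm\le(2C_1M)^{1/2}$. Moreover, $|\int k_TG'|\le1$ outside an event of probability at most $2e^{-V_T/(2C_1)}$. When this bound holds, the function $u=m+sG'+1-a$ satisfies
\[
\int k_Tu\le(2C_1M)^{1/2}+2-a.
\]
The event in \eqref{eq:cross} implies $N_o+u\ge0$ on $Q_T$. Applying \eqref{eq:odd} conditionally on $G'$ proves \eqref{eq:cross}.

\medskip\noindent\emph{Step 4: The distance $\Delta(N_o)$ is large.}
We use a shifted small-ball estimate of the kind employed by \citet{KL}. By Lemma~\ref{lem:basic}(a), we can fix $s\in(0,1]$ with $\psi(\rho+\nu,1/s)<c_1/4$. By (G1), for large $T$,
\[
\pr\Big(\sup_{Q_T}|G'|\le1/s\Big)\ge p_T(\rho+\nu,[-1/s,1/s])\ge e^{-c_1V_T/4}.
\]
Put $c_2=s^2c_1/4$. Suppose that $n$ is odd and $\Delta(n)^2<2c_2V_T$. Then $m+n+h\in K$ for some $h$ with $\|h\|_\cH^2\le2c_2V_T$. By (G4),
\begin{align*}
\pr(m+n+sG'\in I_1\text{ on }Q_T)&\ge\pr\Big(\sup_{Q_T}|G'-h/s|\le1/s\Big)\\
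&\ge e^{-c_2V_T/s^2}e^{-c_1V_T/4}=e^{-c_1V_T/2}.
\end{align*}
Integrate over such $n$ with respect to the law of $N_o$, and compare with \eqref{eq:cross}. This gives
\[
\pr\{\Delta(N_o)^2<2c_2V_T\}\le3e^{-c_1V_T/2}.
\]
Proposition~\ref{prop:anderson}, applied conditionally on $N_o$, now yields
\begin{equation}\label{eq:gain}
p_T(\rho+\nu,I)\le\pr(G\in K)\,\E e^{-\Delta(N_o)^2/2}\le4e^{-c_2V_T}\,\pr(G\in K).
\end{equation}

\medskip\noindent\emph{Step 5: Removal of the even part.}
If \eqref{eq:notsmall} fails, then $p_T(\rho+\nu,I)\le e^{-MV_T}$ by \eqref{eq:weak}. Fix $\eta\in(0,1)$. The measure $\nu$ has a bounded density and vanishes near the origin, so Lemma~\ref{lem:remove} gives
\[
\pr(G\in K)\le p_{(1-\eta)T}(\rho,I_\eta)+e^{-MV_T}
\]
for large $T$. Together with \eqref{eq:gain}, this shows that, for all large $T$,
\[
p_T(\rho+\nu,I)\le4e^{-c_2V_T}p_{(1-\eta)T}(\rho,I_\eta)+5e^{-MV_T}.
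\]
Consequently,
\[
\theta(\rho+\nu,I)\ge\min\{c_2+(1-\eta)^d\theta(\rho,I_\eta),\,M\}.
\]
The constant $c_2$ does not depend on $\eta$. Letting $\eta\to0$ and using Lemma~\ref{lem:basic}, we conclude that $\theta(\rho+\nu,I)\ge\theta(\rho,I)+\min(c_2,1)$. \qed

\subsection{Proof of Corollary~\ref{cor}}

For (a), the set $\{|\widehat\mu|=1\}$ is a proper closed subgroup of $\R^d$, so it has Lebesgue measure zero. Hence $\nu=(1-|\widehat\mu|^2)\rho$ is not singular. By continuity of $\widehat\mu$, we have $\nu'(0)=0$, and $|\widehat\mu|^2\rho$ has density $\rho'(0)$ at the origin. Theorem~\ref{thm:strict}(b) applies.

For (b), suppose first that $\rho$ is not singular, and choose $\nu_0\le\rho$ as in Step~1 above. Then $\theta(\rho,I)>\theta(\rho-\nu_0,I)\ge0$. Next suppose $0\notin I$. The barrier event implies $|\int k_TX_\rho|\ge\operatorname{dist}(0,I)$, so $\theta(\rho,I)>0$ by \eqref{eq:meanvar}. Finally, if $\rho$ is singular and $0\in I$, then $\theta(\rho,I_s)\le\psi(\rho,s)=0$ for every $s>0$. Lemma~\ref{lem:basic}(b) gives $\theta(\rho,I)=0$. \qed

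\end{document}
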